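\documentclass[aps,pra,reprint]{revtex4-2}
\usepackage{times}
\usepackage{amsmath,amssymb,bm}
\usepackage{physics}
\usepackage{hyperref}

\begin{document}

\title{Symmetry and Detuning Set the Overconnectivity Penalty on Percolated Hierarchical Small-World Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Removing links can improve coherent root-to-boundary transport on a hierarchical small-world network, as recent simulations have shown. We prove this effect, determine its size at large branching, and identify its origin. For $N$ layers and branching number $m$, we obtain the final-layer limiting probability $\chi_N$ of the intact network in closed form. It is close to $3/(2mN)$ and is exactly independent of the intra-layer links, which carry no current. For any fixed bond probability $0<p<1$ we prove that $\chi_N\sim1/(mp)$ as $m\to\infty$, for depths $3\le N\le m^{1/5}$. Dilution therefore multiplies the efficiency by $2N/(3p)$, and the overconnectivity penalty $P_Q$ tends to its largest possible value, one. At fixed depth the whole transport curve converges to a function of $mp$, the optimum lies at $p$ of order $1/m$, and $1-P_Q$ is of order $1/m$. The depth-proportional gain disappears when the degree of rewired layers exceeds $\sqrt m$ by a logarithmic factor. With dephasing, the penalty is always below $1/m$.
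\end{abstract}

\maketitle

A quantum walker explores only those states of a network that interference leaves open to it. In a regular architecture these states can be few, and removing links can make more of them accessible even though paths are lost. Gains of this kind are known for highly symmetric graphs with an absorbing site~\cite{Novo2015}, and a related Braess effect has been analyzed on a four-vertex graph~\cite{dePaula2026}. For a large disordered network the gain is harder to establish, because long-time averages depend on individual eigenstates.

Trees are a standard setting for this problem in continuous-time quantum walks~\cite{Farhi1998,Mulken2011}. A walk started at the root of a regular tree reduces to a chain~\cite{Mulken2006}, site disorder makes it leak out of that chain~\cite{Jackson2012}, and the boundary strongly affects the eigenstates of a disordered finite tree~\cite{Aizenman2006,Sonner2017}. Cirino and de Oliveira~\cite{Cirino2026} added small-world links within each layer and percolated all bonds. They found numerically that transfer to the outermost layer peaks before the network is complete, and they attributed the subsequent loss to recirculation inside the layers. We know of no analytical treatment of this overconnectivity penalty. How large is it, where is the optimum, and which links are responsible?

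We answer these questions for large branching. The intact network, which we solve exactly for all parameters, loses efficiency in two ways. Symmetry keeps the walker in a chain with one state per layer, which costs a factor of order $N$. The last layer is also detuned from the others, which costs a factor $m$. Dilution removes the first loss and reduces the second. The main step is a bound on all eigenstates in the relevant energy window of a typical percolated network.

We use the model of Ref.~\cite{Cirino2026}. An $m$-branching tree has $N$ layers, with $Q_n=m^{n-1}$ vertices in layer $n$ and $S=(m^N-1)/(m-1)$ vertices in total. Each layer carries a Watts--Strogatz graph with degree parameter $K$ and rewiring probability $\phi$~\cite{Watts1998}. Every edge is then retained independently with probability $p$. The Hamiltonian is $H=-L$, where $L$ is the Laplacian of the resulting graph, and the walker starts at the root $\ket1$. We write
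\begin{equation}
d=mp,\qquad \ell=\ln S\le N\ln m,
\end{equation}
so that $d$ is the mean number of children that remain attached to a vertex.

Let $P_n(t)$ be the ensemble-averaged probability of layer $n$. Its time average and the penalty are
\begin{align}
\chi_n^\tau&=\frac1\tau\int_0^\tau P_n(t)\,dt,\qquad \chi_n=\chi_n^\infty,\\
P_Q&=1-\frac{\chi_N(p=1)}{\max_p\chi_N(p)}.
\end{align}
We state the results here and prove them in the Supplemental Information. The first concerns the numerator of $P_Q$.

\emph{Theorem 1.} For all $m,N\ge2$ and any choice of intra-layer links,
\begin{equation}
\chi_N(1)=\frac{3}{2mN}\left(1-\frac{m+1}{S}\right)+\frac{2m^{N-1}}{S^2}.
\label{eq:exact}
\end{equation}
At $p=1$ the current on every intra-layer link vanishes at all times.

For example, $m=N=4$ gives $\chi_4(1)=1531/14450\approx0.106$ for every $K$ and $\phi$. The low efficiency of the intact network therefore cannot be caused by recirculation. Any dependence of $P_Q$ on $K$ or $\phi$ comes from the height of the maximum. For $N\ge3$, Eq.~\eqref{eq:exact} gives $\chi_N(1)=3[1+O(1/m)]/(2mN)$ uniformly in $N$.

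Our central result concerns the diluted network. The notation $a\ll b$ means $a/b\to0$, and $a\sim b$ means $a/b\to1$.

\emph{Theorem 2.} Let $m\to\infty$, with $N\ge3$, $K$, $\phi$ and $p$ allowed to depend on $m$.

(a) If $\ell\ll d$ and $K\ll m$, then
\begin{equation}
\sup_t\left|d\,P_N(t)-P_{N-1}(t)\right|\to0 .
\label{eq:detuning}
\end{equation}

(b) If $p\le p_0$ for a fixed $p_0<1$, and
\begin{equation}
N(pK+\ell)\ll\sqrt d,
\label{eq:regime}
\end{equation}
then for any averaging time $\tau\gg N/\sqrt d$, including $\tau=\infty$,
\begin{equation}
\chi^\tau_{N-1}\to1,\qquad \chi_N^\tau\sim\frac1{mp}.
\label{eq:law}
\end{equation}

Part (a) expresses the detuning. Inner vertices have Laplacian energy near $d$, whereas the last layer has much smaller energies. That layer is populated only off resonance, at a fraction $1/d$ of the preceding one. Part (b) expresses the loss of symmetry. Degree fluctuations give the vertices of layer $N-1$ a spread of energies comparable to the collective hopping $\sqrt d$. These vertices act as a continuum that absorbs the outgoing wave. The absorption persists in the infinite-time average, although the dynamics is unitary and the graph is finite. It is already visible once $\tau$ is large compared with the crossing time $N/\sqrt d$.

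For fixed $K$ and fixed $0<p<1$, condition~\eqref{eq:regime} holds throughout $3\le N\le m^{1/5}$. Theorems 1 and 2 then give
\begin{equation}
\frac{\chi_N(p)}{\chi_N(1)}\sim\frac{2N}{3p}.
\label{eq:gain}
\end{equation}
Removing any fixed fraction of the links, however small, produces a gain proportional to the depth. Further dilution increases the gain until $d$ is no longer large. To describe that region, let $F_N(c)$ be the mean limiting probability of layer $N$ on a random tree with $N$ layers, in which the numbers of children are independent Poisson variables of mean $c$. A tree that dies out earlier contributes zero.

\emph{Theorem 3.} Fix $K$ and $\phi$.

(a) For all sufficiently large $m$ and all $3\le N\le m^{1/5}$,
\begin{equation}
P_Q\ge1-\frac{2N^3\ln^3m}{m}.
\label{eq:penalty}
\end{equation}

(b) For fixed $N\ge3$ and $m\to\infty$,
\begin{equation}
\sup_{0\le p\le1}\left|\chi_N(p)-F_N(mp)\right|\to0 .
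\label{eq:scaling}
\end{equation}
The function $F_N$ is continuous, vanishes at $c=0$, is positive for $c>0$, and satisfies $F_N(c)\sim1/c$ as $c\to\infty$. With $F_N^*=\max_cF_N(c)$,
\begin{equation}
1-P_Q\sim\frac{3}{2NF_N^*\,m}.
\label{eq:sharp}
\end{equation}
For any optimal bond probability $p_*$, the product $mp_*$ approaches the set of maximizers of $F_N$, a compact subset of $(0,\infty)$.

The penalty thus saturates, even on networks whose degree is only polylogarithmic in the number of sites. At fixed depth, the optimum lies on the scale of the tree percolation threshold $1/m$, and its height becomes independent of $K$ and $\phi$. A cruder bound holds without any limit:
\begin{equation}
\chi_N(1/m)\ge\frac{3N-2}{2N^2}\left[\frac{(1-1/m)^K}{e}\right]^{N-1}.
\label{eq:finite}
\end{equation}
Together with Eq.~\eqref{eq:exact}, it shows for instance that $P_Q>0$ for $N=K=4$, every $\phi$, and every $m\ge35$.

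Reference~\cite{Cirino2026} also reported that the efficiency falls when $K$ is too large. At fixed $N$ and $0<p<1$, Eq.~\eqref{eq:law} holds for all $K\ll\sqrt m$. For rewired layers this range is optimal up to a logarithmic factor.

\emph{Theorem 4.} Fix $N\ge5$ and $p,\phi\in(0,1]$. If $m\to\infty$ with $\sqrt{m\ln m}\ll K\ll m$, then
\begin{equation}
\limsup\, mp\,\chi_N(p)\le\frac{2}{N-2}.
\label{eq:dense}
\end{equation}

Dense lateral links raise the energy of every state that is not uniform across a layer. The walker is forced back into the chain, and the loss of order $N$ returns. In this regime lateral connectivity harms transport by restoring the uniformity that dilution had destroyed.

The penalty requires coherence. Under the site dephasing considered in Ref.~\cite{Cirino2026}, at any positive rate, the intact network has $\chi_N^{\rm deph}(1)=Q_N/S>1-1/m$. The dephased penalty is therefore below $1/m$ for all parameters. On the same graphs at fixed $N\ge3$ and $K$, the coherent penalty is $1-O(1/m)$.

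We have shown that the overconnectivity penalty of a widely branching hierarchy is nearly total, and that it results from layer symmetry and boundary detuning. For design purposes these are separate resources, since weak dilution suffices to break the symmetry while strong dilution is needed to reach resonance. Theorem 1 holds for every network size, but Theorems 2--4 are asymptotic in $m$. They do not determine the maximum at small branching such as $m=4$, and the limit $N\to\infty$ at fixed $m$ remains open.

\appendix

\section*{Supplemental Information and Methods}

\subsection{Network construction and notation}

We use the standard Watts--Strogatz procedure with even $K$. A layer of $Q$ vertices starts as a ring in which each vertex $x$ owns the $K/2$ edges to its clockwise neighbors. These $QK/2$ edges are visited once each. With probability $\phi$, the far end of the edge is moved to a uniformly chosen vertex that is neither $x$ nor currently adjacent to $x$. A layer with $K\ge Q-1$ is complete. The mean lateral degree of every layer is thus at most $K$.

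Call an edge open if it survives percolation, and let $k_x$ be the number of open edges from $x$ to its children. Let $T$ copy the amplitude of each vertex to its children along open edges. Then
\begin{equation}
L=k+R-T-T^\dagger,\qquad T^\dagger T=k,
\end{equation}
where $k$ is diagonal and vanishes on layer $N$. The operator $R\ge0$ preserves layers. It is the Laplacian of the open lateral edges plus the diagonal indicator that the edge to the parent is open.

Write $u_n$ for the part of a vector $u$ in layer $n$, with $u_0=0$, and $e_n$ for the normalized uniform state of that layer. Set
\begin{equation}
B=\frac{T}{\sqrt d},\qquad v_x=\frac{k_x-d}{\sqrt d},\qquad \lambda=d+E\sqrt d,
\end{equation}
with $v$ defined on layers $n\le N-1$. On those layers,
\begin{equation}
\begin{split}
\frac{[(L-\lambda)u]_n}{\sqrt d}={}&(v-E)u_n-Bu_{n-1}\\
&-B^\dagger u_{n+1}+\frac{Ru_n}{\sqrt d},
\end{split}
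\label{eq:inner}
\end{equation}
while on the last layer
\begin{equation}
[(L-\lambda)u]_N=-(\lambda-R)u_N-Tu_{N-1}.
\label{eq:last}
\end{equation}
The energy spread of the initial state is measured by
\begin{equation}
s^2=\frac{\|(L-d)\ket1\|^2}{d}=\frac{(k_1-d)^2+k_1}{d},
\end{equation}
whose ensemble average is $\overline{s^2}=2-p\le2$. The letter $C$ denotes constants that may change from line to line.

\subsection{Exact solution at full connectivity}

We prove Theorem 1. At $p=1$ each lateral Laplacian annihilates $e_n$, so the span of $e_1,\dots,e_N$ is invariant under $L$ and contains the root. This is the known reduction by an almost equitable partition~\cite{Cardoso2007,Alvir2014}. The amplitude remains constant across each layer, so all lateral currents $2\,\mathrm{Im}(\psi_x^*\psi_y)$ vanish.

On this subspace $L$ is the chain $J$ of the bare tree~\cite{Mulken2006}, with diagonal $(m,m+1,\dots,m+1,1)$ and off-diagonal entries $-\sqrt m$. We have $J=M^TM$, where $(Ma)_n=\sqrt m\,a_n-a_{n+1}$ for $1\le n<N$. The matrix $MM^T$ is tridiagonal Toeplitz, with eigenvectors and eigenvalues
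\begin{equation}
w_j(n)=\sqrt{2/N}\sin n\theta_j,\quad \lambda_j=m+1-2\sqrt m\cos\theta_j,
\end{equation}
where $\theta_j=j\pi/N$ and $1\le j<N$. The eigenvectors of $J$ are $M^Tw_j/\sqrt{\lambda_j}$ and the uniform zero mode of the network. The spectrum is simple, so $\chi_N(1)$ is the sum over eigenvectors of the products of their squared end components:
\begin{equation}
\chi_N(1)=\frac{m^{N-1}}{S^2}+\frac4{mN^2}\sum_{j=1}^{N-1}f(\theta_j).
\label{eq:sum}
\end{equation}
Here $f(\theta)=\sin^4\theta/(1-2\alpha\cos\theta+\alpha^2)^2$ and $\alpha=m^{-1/2}$.

The expansion
\begin{equation}
2\sqrt f=1+\alpha\cos\theta-(1-\alpha^2)\sum_{j\ge2}\alpha^{j-2}\cos j\theta
\end{equation}
and Parseval's identity give the Fourier coefficient $\hat f_0=3/8$. For $j\ge3$, the substitution $z=e^{i\theta}$ leaves one double pole inside the unit circle, and
\begin{equation}
\begin{split}
\hat f_j&=\frac1{16}\,\partial_z\left.\frac{z^{j-3}(1-z^2)^4}{(1-\alpha z)^2}\right|_{z=\alpha}\\
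&=\frac{\alpha^j(m-1)}{16}\left[j(m-1)-3(m+1)\right].
\end{split}
\end{equation}
Since $f$ is even and vanishes at $0$ and $\pi$,
\begin{equation}
\begin{split}
\frac1N\sum_{j=1}^{N-1}f(\theta_j)&=\hat f_0+2\sum_{r\ge1}\hat f_{2Nr}\\
&=\frac38+\frac{Nm^N}{4S^2}-\frac{3(m+1)}{8S}.
\end{split}
\end{equation}
Substitution into Eq.~\eqref{eq:sum} proves Eq.~\eqref{eq:exact}.

\subsection{Typical percolated realizations}

Assume $N\ge3$ and $\xi=\sqrt{\ell/d}+K/m\to0$. This holds in both parts of Theorem 2 and in Theorem 4. We call a realization typical if
\begin{equation}
|k_x-d|\le5\sqrt{d\ell},\qquad \|R\|\le C(pK+\ell)
\label{eq:typ1}
\end{equation}
for all $x$ outside layer $N$. When $p\le p_0<1$ is assumed, we also require that for all $x$ in layers $n\le N-2$ and all real $w$,
\begin{equation}
\left|\frac1d\#\{y\leftarrow x:\ v_y\le w\}-\Phi(w)\right|\le\delta .
\label{eq:typ2}
\end{equation}
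Here $y\leftarrow x$ means that $y$ is a child of $x$ joined by an open edge, and $\Phi$ is the centered Gaussian distribution function of variance $1-p$. The tolerance is $\delta=C\sqrt{\ell/d}$, with $C$ depending on $p_0$. We show that a realization is typical with probability at least $1-C/S^2$.

Both $k_x$ and the count in Eq.~\eqref{eq:typ2} are binomial variables of mean at most $d$. By Bernstein's inequality and $\ell\le d$, each deviates from its mean by more than $5\sqrt{d\ell}$ with probability at most $2S^{-4}$. Since $v_y$ takes only $m+1$ values, there are at most $S^2$ counts to control. The mean of the count is $d\Pr(v_y\le w)$, and the Berry--Esseen theorem gives $|\Pr(v_y\le w)-\Phi(w)|\le C/\sqrt{d(1-p)}$. This establishes Eq.~\eqref{eq:typ2} and the first part of Eq.~\eqref{eq:typ1}.

For the lateral edges, consider a layer of size $Q\ge m\gg K+\ell$. Let $U$ be the graph of all pairs joined at any stage of the rewiring. Until some vertex has received $6(K+\ell)$ rewired edges, every step has at least $Q/2$ admissible targets. Up to that time, the number received by a given vertex is dominated by a binomial variable with parameters $QK/2$ and $2/Q$, whose mean is $K$. A binomial variable $X$ obeys $\Pr(X\ge t)\le2^{-t}$ for $t\ge6\overline X$. Hence, in all layers and outside probability $S^{-3}$,
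\begin{equation}
\max\deg U\le7(K+\ell).
\label{eq:U}
\end{equation}
The same tail bound, applied to percolation, shows that all open lateral degrees are at most $42(pK+\ell)$ outside a further probability $S^{-3}$. A Laplacian has norm at most twice its maximal degree, which gives the second part of Eq.~\eqref{eq:typ1}.

\subsection{Detuning of the final layer}

We prove Theorem 2(a). On a typical realization, $\|R\|\le C\xi d$ and $k_x=d[1+O(\xi)]$ outside layer $N$. In particular $\|T\|\le2\sqrt d$. The operator $Y=L-d$ thus has norm at most $C\xi d$ on vectors that vanish on layer $N$. Because $N\ge3$, the vector $Y\ket1$ is one of these. Since $Y$ commutes with the evolution, $\psi=e^{iLt}\ket1$ satisfies at all times
\begin{equation}
\|Y\psi\|=s\sqrt d,\qquad \|Y^2\psi\|\le C\xi s\,d^{3/2}.
\end{equation}
Equation~\eqref{eq:last} with $\lambda=d$ and $u=Y\psi$ gives
\begin{equation}
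\|(Y\psi)_N\|\le\frac2d\left(\|Y^2\psi\|+\|T\|\|Y\psi\|\right)\le C\xi s\sqrt d .
\end{equation}
The same equation with $u=\psi$ now gives
\begin{equation}
\|(d-R)\psi_N+T\psi_{N-1}\|\le C\xi s\sqrt d .
\end{equation}
The two terms on the left have norms $d[1+O(\xi)]\|\psi_N\|$ and $\sqrt d\,[1+O(\xi)]\|\psi_{N-1}\|$. Therefore
\begin{equation}
\left|d\,\|\psi_N\|^2-\|\psi_{N-1}\|^2\right|\le C\xi(1+s)^2 .
\end{equation}
We average using $\overline{s^2}\le2$. Atypical realizations contribute at most $C(d+1)/S^2\to0$, and Eq.~\eqref{eq:detuning} follows.

\subsection{Depletion of the inner layers}

The next estimate is the core of Theorem 2(b). Put $\eta_0=(pK+\ell)/\sqrt d$.

\emph{Lemma.} Fix $W\ge1$ and $p_0<1$. There are constants $C_1$ and $C$, depending only on $W$ and $p_0$, with the following property. On a typical realization with $p\le p_0$, suppose that $C_1\eta_0\le\eta\le1/N$ and $|E|\le W$. Then every vector $u$ satisfies
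\begin{equation}
\|u_n\|^2\le C\left(\eta\|u\|^2+\frac{\|(L-\lambda)u\|^2}{\eta d}\right)
\label{eq:lemma}
\end{equation}
for all $n\le N-2$.

In particular, every normalized eigenstate in this energy window has weight $O(N\eta_0)$ on the first $N-2$ layers. The proof shows that the amplitude is small next to the boundary, and then carries this information inward without exponential growth. The second step adapts the self-energy recursion and current conservation familiar from Cayley trees~\cite{AbouChacra1973,Miller1994} to a bound on arbitrary vectors.

\emph{Proof.} Since $L$ is real, we may treat the real and imaginary parts of $u$ separately. Take $u$ real and scale it so that
\begin{equation}
\|u\|^2+\frac{\|(L-\lambda)u\|^2}{\eta^2d}=1 .
\end{equation}
We must show that $\|u_n\|\le C\sqrt\eta$.

The quantities $\delta$, $d^{-1/2}$ and $\|R\|/\sqrt d$ are all at most $C\eta_0$. For large $C_1$ we thus have $\lambda-\|R\|\ge d/2$, and Eq.~\eqref{eq:last} gives $\|u_N\|\le C\eta$. Define the residuals
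\begin{align}
r_n&=(v-E)u_n-Bu_{n-1}-B^\dagger u_{n+1},\label{eq:rn}\\
r_{N-1}&=(v-E)u_{N-1}-Bu_{N-2},\label{eq:rM}
\end{align}
where $2\le n\le N-2$ in the first line. By Eq.~\eqref{eq:inner} and $\|B\|\le2$, they obey $\sum_n\|r_n\|^2\le C\eta^2$.

For $z=a+ib$ with $b>0$, let $g_z=(v-z)^{-1}$, and let $\langle\cdot\rangle$ denote the average over $v$ with law $\Phi$. On layers $n\le N-2$ the operator $B^\dagger g_zB$ is diagonal, with entries $d^{-1}\sum_{y\leftarrow x}(v_y-z)^{-1}$. Integration by parts in Eq.~\eqref{eq:typ2}, with $\int|w-z|^{-2}dw=\pi/b$, gives the first of the bounds
\begin{align}
\|B^\dagger g_zB-\langle g_z\rangle\|&\le\pi\delta/b,\label{eq:avg}\\
\|B^\dagger g_z\|^2&\le\frac{\mathrm{Im}\langle g_z\rangle}{b}+\frac{\pi\delta}{b^2}.\label{eq:ward}
\end{align}
The second follows from $|g_z|^2=\mathrm{Im}\,g_z/b$. Let $\rho>0$ be a lower bound for the Gaussian density on $[-W-2,W+2]$, valid for all $p\le p_0$.

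\emph{Step 1: the boundary.} Take $h=g_{E+i\eta}$. Restricting the average to $|v-E|\le\eta$ gives $\mathrm{Im}\langle h\rangle\ge\rho$. The Fourier representation of $h$ gives $|\langle h\rangle|\le\int_0^\infty e^{-(1-p)t^2/2}dt\le C$. Choose $C_1$ so large that $\pi\delta/\eta\le\rho/2$. Then the diagonal operator $Z=B^\dagger hB$ satisfies
\begin{equation}
\mathrm{Im}\,Z\ge\rho/2,\quad \|Z\|\le C,\quad \|B^\dagger h\|\le C/\sqrt\eta .
\end{equation}
Apply $B^\dagger h$ to Eq.~\eqref{eq:rM} and use $h(v-E)=1+i\eta h$:
\begin{equation}
B^\dagger u_{N-1}-Zu_{N-2}=B^\dagger h\,(r_{N-1}-i\eta u_{N-1}).
\end{equation}
The right side has norm at most $C\sqrt\eta$. Since $u$ is real, the imaginary part of this identity bounds $u_{N-2}$. The identity then bounds $B^\dagger u_{N-1}$ as well:
\begin{equation}
\|u_{N-2}\|+\|B^\dagger u_{N-1}\|\le C\sqrt\eta .
\label{eq:start}
\end{equation}

\emph{Step 2: the self-energy.} We need a number $\zeta$ such that $g=g_{E+\zeta}$ satisfies
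\begin{equation}
\langle g\rangle=\zeta,\qquad \mathrm{Im}\,\zeta\ge\rho,\qquad |\zeta|\le1 .
\label{eq:zeta}
\end{equation}
This is Pastur's equation~\cite{Pastur1972}, and we solve it with Biane's parametrization~\cite{Biane1997}. For real $a$, the average $\langle|g_{a+ib}|^2\rangle$ decreases strictly from infinity to a value below one as $b$ runs from $0$ to $1$. It equals one at a unique $b(a)$, which is continuous in $a$. At $z=a+ib(a)$ we have $\mathrm{Im}\langle g_z\rangle=b(a)$ and $|\langle g_z\rangle|\le1$.

Hence $z-\langle g_z\rangle$ is real, continuous in $a$, and within one of $a$. It equals $E$ for some $|a|\le W+1$, and we set $\zeta=\langle g_z\rangle$ there. Restricting $\langle|g_z|^2\rangle=1$ to $|v-a|\le b$ gives $1\ge\rho/b$, which completes Eq.~\eqref{eq:zeta}. Equations~\eqref{eq:avg} and \eqref{eq:ward} now read
\begin{equation}
\|B^\dagger gB-\zeta\|\le C\eta,\qquad \|B^\dagger g\|\le1+C\eta .
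\label{eq:contraction}
\end{equation}

\emph{Step 3: inward propagation.} For $n\le N-2$ define
\begin{equation}
o_n=B^\dagger u_{n+1}-\zeta u_n .
\end{equation}
Taking the imaginary part shows that $\|u_n\|\le\|o_n\|/\rho$, and Eq.~\eqref{eq:start} gives $\|o_{N-2}\|\le C\sqrt\eta$. For $2\le n\le N-2$, Eq.~\eqref{eq:rn} becomes
\begin{equation}
(v-E-\zeta)u_n-Bu_{n-1}=o_n+r_n .
\end{equation}
Applying $B^\dagger g$ yields
\begin{equation}
o_{n-1}=B^\dagger g\,(o_n+r_n)+(B^\dagger gB-\zeta)u_{n-1}.
\end{equation}
We iterate this identity using Eq.~\eqref{eq:contraction}. Since $N\eta\le1$, the accumulated factor $(1+C\eta)^N$ is bounded. The Cauchy--Schwarz inequality then gives
\begin{equation}
\begin{split}
\|o_n\|&\le C\Big[\sqrt\eta+\sum_j\big(\|r_j\|+\eta\|u_j\|\big)\Big]\\
&\le C(\sqrt\eta+\sqrt N\eta)\le C\sqrt\eta .
\end{split}
\end{equation}
This proves the lemma.

\subsection{Time-averaged coherent dynamics}

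We prove Theorem 2(b) by converting the lemma into a time average, with a standard cutoff argument from observability theory~\cite{Burq2004}. Let $\vartheta(t)=e^{1-t^2}$, which is at least one on $[0,1]$. For finite $\tau$ set
\begin{equation}
\begin{split}
u^\lambda&=\frac1{\sqrt{2\pi\tau}}\int_{-\infty}^{\infty}\vartheta(t/\tau)e^{-i\lambda t}\psi(t)\,dt\\
&=\sqrt\tau\,\hat\vartheta\big(\tau(\lambda-L)\big)\ket1,
\end{split}
\end{equation}
where $\hat\vartheta$ is the Gaussian Fourier transform of $\vartheta$. Plancherel's theorem gives
\begin{equation}
\frac1\tau\int_0^\tau\|\psi_n(t)\|^2dt\le\int\|u_n^\lambda\|^2d\lambda .
\end{equation}
The spectral theorem gives, with absolute constants,
\begin{align}
\int\left(\|u^\lambda\|^2+\tau^2\|(L-\lambda)u^\lambda\|^2\right)d\lambda&\le C,\label{eq:mom1}\\
\int(\lambda-d)^2\|u^\lambda\|^2d\lambda&\le C(ds^2+\tau^{-2}).\label{eq:mom2}
\end{align}

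Fix $W$ and choose $\eta=C_1\eta_0+1/(\tau\sqrt d)$. The hypotheses imply $N\eta\to0$, so the lemma applies for large $m$. For $|\lambda-d|\le W\sqrt d$ we use the lemma and Eq.~\eqref{eq:mom1}, noting that $1/(\eta d\tau^2)\le\eta$. For the remaining $\lambda$ we use Eq.~\eqref{eq:mom2}. After ensemble averaging,
\begin{equation}
\sum_{n\le N-2}\chi_n^\tau\le C_WN\eta+\frac{C}{W^2}+\frac C{S^2},
\end{equation}
where only $C_W$ depends on $W$. The bound passes to $\tau=\infty$ at fixed $m$.

Letting $m\to\infty$ and then $W\to\infty$ shows that $\chi^\tau_{N-1}+\chi^\tau_N\to1$. Theorem 2(a) gives $d\chi_N^\tau-\chi^\tau_{N-1}\to0$. Since $d\to\infty$, these two limits prove Eq.~\eqref{eq:law}.

\subsection{Optimal bond probability and penalty}

For Theorem 3(a), choose $d=N^4\ln^3m$. If $N\le m^{1/5}$, then $p\to0$ and condition~\eqref{eq:regime} holds. Thus $\max_p\chi_N\ge[1-o(1)]/d$. Theorem 1 gives $1-P_Q\le[1+o(1)]\,3d/(2mN)$, which implies Eq.~\eqref{eq:penalty}.

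For Theorem 3(b), consider the vertices joined to the root by open tree edges. They form a branching tree with binomial offspring and mean size at most $N\max(1,d)^{N-1}$. Each offspring number can be coupled to a Poisson variable of mean $d$, with failure probability at most $mp^2$. The expected number of open lateral edges touching this tree is at most $pK$ times its mean size. If there is no such edge, the tree is the entire component of the root. Therefore
\begin{equation}
|\chi_N(p)-F_N(d)|\le\frac{N\max(1,d)^N(d+K)}{m}.
\label{eq:coupling}
\end{equation}

Coupling Poisson trees with nearby means in the same way shows that $F_N$ is continuous. Clearly $F_N(0)=0$. For $c>0$ the tree reaches layer $N$ with positive probability. Its uniform zero mode then contributes positively, so $F_N(c)>0$. For $c\to\infty$, take $m=\lceil c^{N+3}\rceil$ and $p=c/m$. Theorem 2(b) applies, and the right side of Eq.~\eqref{eq:coupling} is $O(c^{-2})$. Hence $cF_N(c)\to1$.

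For $d\le m^{1/(N+3)}$, the error in Eq.~\eqref{eq:coupling} tends to zero uniformly. For larger $d$, both $F_N(d)$ and $\chi_N(p)$ are $O(1/d)$, the latter by Theorem 2(a). This proves Eq.~\eqref{eq:scaling}. Uniform convergence gives $\max_p\chi_N\to F_N^*>0$ and the statement about $mp_*$. Equation~\eqref{eq:sharp} then follows from Theorem 1.

To prove Eq.~\eqref{eq:finite}, keep only the realizations whose root component is a single root-to-boundary path. The efficiency of a path is the $m\to1$ limit of Eq.~\eqref{eq:exact}, namely $(3N-2)/(2N^2)$. There are $m^{N-1}$ candidate paths. Each requires $N-1$ open edges, $(m-1)(N-1)$ closed tree edges, and the closure of all its lateral edges. Averaged over paths, the number of these lateral edges is at most $K(N-1)$. By Jensen's inequality the total probability is at least $[mp(1-p)^{m-1+K}]^{N-1}$. Setting $p=1/m$ and using $(1-1/m)^{m-1}\ge1/e$ gives Eq.~\eqref{eq:finite}.

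For $N=K=4$, this lower bound increases with $m$ and exceeds $0.0109$ at $m=35$. By Eq.~\eqref{eq:exact}, $\chi_4(1)\le3/(8m)+2/m^3<0.0108$ for all $m\ge35$.

\subsection{Strong intra-layer connectivity}

We prove Theorem 4. We first bound the lateral spectral gap, using the matrix Chernoff inequality for adapted sequences~\cite{Tropp2011}. Let $X_j$ be a finite adapted sequence of positive semidefinite $q\times q$ matrices with $\|X_j\|\le r$. The inequality states that the event
\begin{equation}
\lambda_{\min}\Big(\sum_jX_j\Big)\le\frac\mu2,\quad
\lambda_{\min}\Big(\sum_j\mathbb E_{j-1}X_j\Big)\ge\mu
\end{equation}
has probability at most $q\,e^{-\mu/(8r)}$.

In a layer $n\ge2$ of size $Q$, let $X_j$ be the Laplacian of the edge created at rewiring step $j$, if an edge is created and is open. Otherwise let $X_j=0$. We restrict these matrices to the orthogonal complement of $e_n$, and we have $r=2$.

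At a step owned by $x$, every $y\ne x$ with $xy\notin U$ is admissible and is chosen with conditional probability at least $1/Q$. Each vertex owns $K/2$ steps. Writing $L_U$ for the Laplacian of $U$, we obtain
\begin{equation}
\sum_j\mathbb E_{j-1}X_j\ge\frac{\phi pK}{Q}(Q-L_U)\ge\frac{\phi pK}2
\end{equation}
whenever Eq.~\eqref{eq:U} holds and $m$ is large. Since $K\gg\ell$, with probability tending to one every layer satisfies
\begin{equation}
R\ge\tfrac14\phi pK\,\big(1-\ketbra{e_n}{e_n}\big).
\label{eq:gap}
\end{equation}

Now let $u$ be a real normalized eigenvector with $|E|\le W$. All errors below are uniform in $u$. Equation~\eqref{eq:last} gives $\|u_N\|=o(1)$. For $n\le N-1$, the inner product of Eq.~\eqref{eq:inner} with $u_n$, together with Eq.~\eqref{eq:typ1}, gives $\langle u_n,Ru_n\rangle\le C\sqrt{d\ell}$. Since $K\gg\sqrt{d\ell}$, Eq.~\eqref{eq:gap} implies
\begin{equation}
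u_n=a_ne_n+o(1),\qquad a_n=\langle e_n,u_n\rangle .
\end{equation}

For $2\le n\le N-1$, the law of large numbers gives $\langle e_n,ve_n\rangle=o(1)$ and $\|ve_n\|\le2$ with probability tending to one. Also $\|Re_n\|\le1$, and Eq.~\eqref{eq:typ1} gives $\langle e_n,Be_{n-1}\rangle\to\sqrt p$. Projecting Eq.~\eqref{eq:inner} onto $e_n$ and setting $a_N=0$, we find
\begin{equation}
\sqrt p\,(a_{n-1}+a_{n+1})=-Ea_n+o(1),\quad 2\le n\le N-1.
\end{equation}
By this recurrence, $a_n^2-a_{n-1}a_{n+1}$ changes by $o(1)$ from one $n$ to the next. At $n=N-1$ it equals $a_{N-1}^2$. Summing over $2\le n\le N-1$ gives
\begin{equation}
(N-2)\,a_{N-1}^2\le2\sum_na_n^2+o(1)\le2+o(1).
\end{equation}

The limiting probability of layer $N-1$ is a convex combination of the weights $\|u_{N-1}\|^2$, where $u$ runs over the normalized projections of $\ket1$ onto the eigenspaces of $L$. Energies with $|E|>W$ have total coefficient at most $s^2/W^2$. Hence
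\begin{equation}
\limsup\chi_{N-1}\le\frac2{N-2}+\frac2{W^2}.
\end{equation}
Letting $W\to\infty$ and applying Theorem 2(a) proves Eq.~\eqref{eq:dense}.

\subsection{Dephased benchmark}

Site dephasing at rate $\kappa>0$ is described by
\begin{equation}
\dot\varrho=-i[H,\varrho]-\kappa(\varrho-\mathrm{diag}\,\varrho).
\end{equation}
It implies $\partial_t\mathrm{Tr}\varrho^2=-2\kappa\sum_{x\ne y}|\varrho_{xy}|^2$. A stationary state is therefore diagonal and commutes with $H$, so it is uniform on each connected component. Long-time averages are stationary, and the intact network is connected. Thus $\chi_N^{\rm deph}(1)=Q_N/S>1-1/m$. Since $\chi_N^{\rm deph}(p)\le1$ for every $p$, the dephased penalty is smaller than $1/m$.

\end{document}
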